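\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Smd}{Smd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\adm}{\sqsubseteq}
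\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Precovering and deconstructible classes as AECs]{Precovering and deconstructible classes of modules as abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in ZFC, which deconstructible classes of modules can be made into abstract elementary classes. For $\kappa\geq |R|+\aleph_0$, a $\kappa^+$-deconstructible class $\A$ of $R$-modules admits such a structure if and only if $M^{(\kappa)}\in\A$ for every direct limit $M$ of modules from $\A$. When $\A$ is closed under direct summands, this says that $\A$ is closed under direct limits. \v Saroch and Trlifaj derived the latter property under an additional hypothesis, either on the strong submodule relation or on the universe of sets. We also prove it without deconstructibility: every precovering abstract elementary class of modules which is closed under direct summands is closed under direct limits.
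\end{abstract}


\maketitle

\section{Introduction}

By a classic theorem of Bass, the projective modules over a ring are closed under direct limits exactly when the ring is perfect. The flat modules, in contrast, are always closed under direct limits. Both classes are \emph{deconstructible}: each consists of all transfinite extensions of the modules from some set. The same holds for the free modules, and for the modules of projective or flat dimension at most $n$. Every deconstructible class is precovering \cite{SS}, and so it can serve as a basis for relative homological algebra.

\medskip
Abstract elementary classes (AECs) are Shelah's framework for model theory beyond first-order logic. An AEC consists of a class $\A$ together with a relation $\preceq$ of being a strong substructure. We say that a class of modules $\A$ \emph{fits in an AEC} if $(\A,\preceq)$ is an AEC for at least one choice of $\preceq$. The axioms leave much freedom in this choice, and the only direct limits they mention are unions of $\preceq$-chains.

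Nevertheless, Baldwin, Eklof and Trlifaj \cite{BET} proved that a class of roots of Ext, ordered by `$A\subseteq B$ and $B/A\in\A$', is an AEC if and only if it is deconstructible and closed under all direct limits. \v Saroch and Trlifaj then considered an arbitrary AEC $(\A,\preceq)$ such that $\A$ is deconstructible and closed under direct summands. They showed that $\A$ is closed under direct limits provided that $\preceq$ \emph{refines direct summands}, meaning that all split inclusions between modules from $\A$ are strong \cite[Theorem 3.3]{ST}. For a general relation $\preceq$, they reached the same conclusion from a set-theoretic assumption which supplies non-reflecting stationary subsets of arbitrarily large cardinals \cite[Theorem A.2]{ST}. Mazari-Armida and Trlifaj have recently deduced criteria for three particular relations: being a submodule, an RD-submodule, and a pure submodule \cite[Corollaries 2.9 and 2.11]{MT}.

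The set-theoretic assumption in \cite{ST} serves to build large `almost free' modules; see \cite{HPQ} for related constructions for other structures. Such modules are not available in ZFC. For instance, if $\kappa$ is strongly compact, then all $\kappa$-free abelian groups are free, see \cite{EM}.

\medskip
In this paper we work in ZFC, and we assume nothing about $\preceq$ beyond the axioms of an AEC.

Our first main result, Theorem \ref{t:precover}, says that an AEC of modules is precovering if and only if its closure under direct summands is closed under direct sums and direct limits. This removes both of the additional hypotheses above, and it replaces deconstructibility by the mere existence of precovers. The theorem also applies to the left-hand class of any cotorsion pair, so the criterion of \cite{BET} turns out to be independent of the choice of $\preceq$ (Corollary \ref{c:summands}). For example, neither the free abelian groups nor the Whitehead groups fit in an AEC. As in \cite{ST}, the proof uses tree modules. The new ingredient is Lemma \ref{l:padding}, which turns a directed system of split inclusions into a system of strong ones by adding suitable direct summands.

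\medskip
Our second main result, Theorem \ref{t:main}, characterizes all deconstructible classes that fit in an AEC, whether or not they are closed under direct summands. If $\kappa\geq|R|+\aleph_0$ and $\A$ is $\kappa^+$-deconstructible, then
\[
\A\text{ fits in an AEC}\quad\Longleftrightarrow\quad M^{(\kappa)}\in\A\text{ for each }M\in\varinjlim\A.
\]
For the implication from right to left, we have to construct a strong submodule relation. The usual ones do not suffice: Example \ref{e:prufer} gives a deconstructible class which fits in an AEC, but in none whose order refines direct summands.

\section{Preliminaries}

Throughout, $R$ is an associative unital ring, modules are right $R$-modules, and classes of modules are non-empty and closed under isomorphisms. We write $M^{(I)}$ for the direct sum of copies of $M$ indexed by $I$. For a class $\A$, let $\Smd\A$ be the class of all direct summands of modules from $\A$, and $\varinjlim\A$ the class of all direct limits of modules from $\A$. The image of an idempotent endomorphism $e$ of $A$ is the direct limit of $A\overset{e}\to A\overset{e}\to\cdots$, so $\Smd\A\subseteq\varinjlim\A$.

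\subsection{Abstract elementary classes}

\begin{definition}
Let $\A$ be a class of modules. Let $\preceq$ be a partial order on $\A$ which is invariant under isomorphisms and such that $A\preceq B$ only if $A$ is a submodule of $B$. The pair $(\A,\preceq)$ is an \emph{AEC of modules} if it has the following properties.
\begin{itemize}
\item[(A1)] Let $\delta$ be a limit ordinal and $(A_i\mid i<\delta)$ a continuous $\preceq$-increasing chain in $\A$ with union $A$. Then $A\in\A$, and $A_i\preceq A$ for all $i<\delta$. Moreover, if $A_i\preceq C$ for all $i<\delta$, then $A\preceq C$.
\item[(A2)] If $A\preceq C$, $B\preceq C$ and $A\subseteq B$, then $A\preceq B$.
\item[(A3)] There is a cardinal $\nu\geq|R|+\aleph_0$ such that each subset $X$ of a module $B\in\A$ is contained in some $A\preceq B$ with $|A|\leq|X|+\nu$.
\end{itemize}
The least $\nu$ as in (A3) is the \emph{L\"owenheim--Skolem number} of $(\A,\preceq)$.
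\end{definition}

It is well known that closure under unions extends from chains to directed systems, see e.g.\ \cite[Lemma 1.2]{K}.

\begin{lemma}\label{l:directed}
Let $(\A,\preceq)$ be an AEC, $I$ a directed poset, and $(A_i\mid i\in I)$ a family in $\A$ such that $A_i\preceq A_j$ whenever $i\leq j$. Then $\bigcup_{i\in I}A_i\in\A$.
\end{lemma}

\subsection{Deconstructible classes}

A \emph{$\mathcal C$-filtration} of a module $M$ is a continuous chain of submodules leading from $0$ to $M$ whose consecutive factors are isomorphic to members of $\mathcal C$. The class of all modules with a $\mathcal C$-filtration is denoted by $\Filt(\mathcal C)$.

The letter $\kappa$ always stands for a cardinal $\geq|R|+\aleph_0$. Thus a module is $\leq\kappa$-presented if and only if it has cardinality $\leq\kappa$. If $\D$ is a class of modules or a family of submodules of some module, then $\D^{\leq\kappa}$ consists of its members of cardinality $\leq\kappa$. A class $\D$ is \emph{$\kappa^+$-deconstructible} if $\D=\Filt(\D^{\leq\kappa})$, and \emph{deconstructible} if this holds for some $\kappa$. In that case $\D=\Filt(\D)$, so $\D$ is closed under extensions and direct sums.

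We will use the Hill Lemma \cite[Theorem 7.10]{GT} in the following form.

\begin{lemma}\label{l:Hill}
Let $\D$ be $\kappa^+$-deconstructible, and let $0=N_0\subseteq\dots\subseteq N_r=M$ be a finite $\D$-filtration. Then there is a family $\F$ of submodules of $M$, containing $N_0,\dots,N_r$, such that:
\begin{itemize}
\item[\rm(H1)] $\F$ contains $0$ and $M$, as well as all sums and intersections of its members;
\item[\rm(H2)] $P/N\in\D$ whenever $N\subseteq P$ are in $\F$;
\item[\rm(H3)] each subset $X$ of $M$ lies in a member of $\F$ of cardinality $\leq|X|+\kappa$.
\end{itemize}
\end{lemma}

Any family with the properties (H1)--(H3) will be called a \emph{$\D$-Hill family} of $M$. Such a family has one more property:
\begin{itemize}
\item[(H4)] if $M=\bigoplus_{i\in I}M_i$, $\nu\geq\kappa$, and $|M_i|\leq\nu$ for all $i\in I$, then each subset of $I$ of cardinality $\leq\nu$ lies in a set $J\subseteq I$ with $|J|\leq\nu$ and $\bigoplus_{i\in J}M_i\in\F$.
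\end{itemize}
To see this, enlarge the given subsum alternately to a member of $\F$ and to a subsum, $\omega$ times, and take the union.

The next lemma is also known, cf.\ \cite[\S7.2]{GT}. Its proof follows Kaplansky's method.

\begin{lemma}\label{l:Kaplansky}
If $\A$ is $\kappa^+$-deconstructible and $\B=\Smd\A$, then $\B\subseteq\Filt(\B^{\leq\kappa})$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent endomorphism of $A\in\A$, and $\F$ an $\A$-Hill family of $A$. Applying (H3) $\omega$ times, we see that each element of $A$ lies in an $e$-invariant member of $\F^{\leq\kappa}$. Well-order these members. Their partial sums form an $\A^{\leq\kappa}$-filtration $(A_\alpha)$ of $A$ such that $A_\alpha=eA_\alpha\oplus(1-e)A_\alpha$. Hence $(eA_\alpha)$ is a $\B^{\leq\kappa}$-filtration of $eA$.
\end{proof}

\subsection{Approximations}

A module $M$ is \emph{projective with respect to} a homomorphism $f\colon X\to Y$ if every homomorphism $M\to Y$ factors through $f$. A \emph{projectivity class} is the class of all modules projective with respect to each member of a given (possibly proper) class of homomorphisms. Projectivity classes are closed under direct sums and direct summands. For any class $\mathcal C$, the class
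\[
{}^\perp\mathcal C=\{M\mid \Ext^1_R(M,C)=0\text{ for all }C\in\mathcal C\}
\]
is a projectivity class. It is given by the maps $E(C)\to E(C)/C$, where $E(C)$ is the injective hull of $C\in\mathcal C$. By dimension shifting, the classes of roots of Ext studied in \cite{BET} are of the form ${}^\perp\mathcal C$.

A homomorphism $f\colon A\to M$ is an \emph{$\A$-precover} if $A\in\A$ and all modules in $\A$ are projective with respect to $f$. It is an \emph{$\A$-cover} if, in addition, each endomorphism $g$ of $A$ with $fg=f$ is bijective. The class $\A$ is \emph{(pre)covering} if every module has an $\A$-(pre)cover. We need two existence results.

\begin{theorem}\label{t:approx}
\begin{enumerate}
\item {\rm(\cite{SS}, see also \cite[Theorem 7.21]{GT})} Every deconstructible class is precovering.
\item {\rm(\cite[Theorem 3.2]{EB})} Let $\B$ be closed under direct sums and direct limits. If $\B=\varinjlim\mathcal S$ for a set $\mathcal S\subseteq\B$, then $\B$ is covering.
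\end{enumerate}
\end{theorem}

\section{Closure under direct limits}\label{s:limits}

We start by exhibiting modules which an AEC must contain as direct summands, regardless of its order.

Let $N$ be a module. We call a module $L$ a \emph{split union over $N$} if there are an infinite set $\Lambda$ and submodules $L_S$ of $L$, indexed by the finite subsets $S$ of $\Lambda$, such that $L=\bigcup_S L_S$, each $L_S$ is isomorphic to a direct summand of $N^{(\omega)}$, and $L_S$ is a direct summand of $L_T$ whenever $S\subseteq T$.

\begin{lemma}\label{l:padding}
Let $(\A,\preceq)$ be an AEC of modules such that $\Smd\A$ is closed under direct sums, and let $N\in\Smd\A$. Then there is a module $W$ such that $L\oplus W\in\A$ for every split union $L$ over $N$.
\end{lemma}

\begin{proof}
Put $V=N^{(\omega)}$. Since $V\cong V^{(\omega)}$, Eilenberg's trick gives $Q\oplus V\cong V$ for each direct summand $Q$ of $V$. Let $\nu\geq|V|$ be a cardinal as in (A3). By assumption, $\A$ contains a module of the form
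\[
A=Z\oplus\bigoplus_{\xi<\nu^+}V_\xi,\qquad\text{where }V_\xi\cong V.
\]
Let $p_\xi\colon A\to V_\xi$ be the projections.

We define strong submodules $J_n\preceq A$ of cardinality $\leq\nu$ by induction on $n<\omega$. By (A3), choose $J_0\supseteq V_0$. Given $J_n$, there is $0<\xi_n<\nu^+$ with $p_{\xi_n}(J_n)=0$, because $|J_n|\leq\nu$. Choose $J_{n+1}\supseteq J_n+V_{\xi_n}$. Then $J_n\preceq J_{n+1}$ by (A2). For $Z_n=\Ker p_0\cap\Ker p_{\xi_n}$, we have
\begin{equation}\label{eq:J}
J_n=V_0\oplus(J_n\cap Z_n)\quad\text{and}\quad J_{n+1}=V_0\oplus V_{\xi_n}\oplus(J_{n+1}\cap Z_n).
\end{equation}
Put $W=\bigcup_{n<\omega}J_n$.

Now let $L=\bigcup_S L_S$ be a split union over $N$. Consider the submodules
\[
A_S=L_S\oplus J_{|S|}
\]
of $L\oplus W$. Suppose that $S\subseteq T$, $|S|=n$ and $|T|=n+1$, and write $L_T=L_S\oplus Q$. Choose isomorphisms $L_S\oplus V_0\to V_0$ and $Q\oplus V_{\xi_n}\to V_{\xi_n}$. By \eqref{eq:J}, their direct sum with the identity of $J_{n+1}\cap Z_n$ is an isomorphism $A_T\to J_{n+1}$ which maps $A_S$ onto $J_n$. Therefore $A_S,A_T\in\A$ and $A_S\preceq A_T$.

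By transitivity, $A_S\preceq A_T$ for all finite sets $S\subseteq T$. As $\Lambda$ is infinite, the union of the modules $A_S$ is $L\oplus W$, and Lemma \ref{l:directed} applies.
\end{proof}

The split unions we need are the tree modules of \cite[Lemma 3.4]{Sa1}, which were used in \cite{ST} as well; for countable systems see also \cite{SlT}. We recall their construction.

\begin{lemma}\label{l:tree}
Let $\mu$ be an infinite regular cardinal and $(C_\alpha,f_{\beta\alpha}\mid\alpha\leq\beta<\mu)$ a direct system with direct limit $C$. Put $N=\bigoplus_{\alpha<\mu}C_\alpha$. Let $\lambda>\mu+|N|+|R|$ be a strong limit cardinal of cofinality $\mu$. Then there is an exact sequence
\[
0\longrightarrow D\longrightarrow L\overset{g}\longrightarrow C^{(\Lambda)}\longrightarrow0
\]
where $|D|\leq\lambda$, $|\Lambda|=2^\lambda$, and $L$ is a split union over $N$.
\end{lemma}

\begin{proof}
The choice of $\lambda$ gives $\lambda^{<\mu}=\lambda$ and $\lambda^\mu=2^\lambda$, see \cite[Chapter 5]{J}. Let $\Lambda$ be the set of all maps $\mu\to\lambda$, and let $P=\prod_{\beta<\mu}\prod_{t\colon\beta\to\lambda}C_\beta$. For $\eta\in\Lambda$ and $\alpha<\mu$, define $e_{\eta\alpha}\colon C_\alpha\to P$ as follows: $e_{\eta\alpha}(x)$ has the entry $f_{\beta\alpha}(x)$ at $\eta\rest\beta$ for $\alpha\leq\beta<\mu$, and all its other entries are zero. For $S\subseteq\Lambda$, put $L_S=\sum_{\eta\in S,\,\alpha<\mu}\im e_{\eta\alpha}$, and let $L=L_\Lambda$. Let $D$ be generated by the elements
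\[
d_{\eta\alpha\beta}(x)=e_{\eta\alpha}(x)-e_{\eta\beta}(f_{\beta\alpha}(x))\qquad(\eta\in\Lambda,\ \alpha<\beta<\mu,\ x\in C_\alpha).
\]
Such an element depends only on $\alpha$, $\beta$, $x$ and $\eta\rest\beta$, so $|D|\leq\lambda$.

Let $f_\alpha\colon C_\alpha\to C$ be the canonical maps. For $y\in L$ and $\eta\in\Lambda$, the element $f_\beta(y(\eta\rest\beta))$ is the same for all sufficiently large $\beta<\mu$. We take it as the $\eta$-th coordinate of $g(y)$. Then $g$ maps $e_{\eta\alpha}(x)$ to the element $f_\alpha(x)$ of the $\eta$-th copy of $C$. So $g$ maps $L$ onto $C^{(\Lambda)}$, and $g(D)=0$. Modulo $D$, each $y\in L$ has the form $\sum_{\eta\in S}e_{\eta\beta}(x_\eta)$ with $S$ finite. If $g(y)=0$, then $f_\beta(x_\eta)=0$ for all $\eta\in S$, and by increasing $\beta$ we can make all $x_\eta$ zero. Thus $\Ker g=D$.

Finally, let $S\subseteq\Lambda$ be finite and $\eta\in\Lambda\setminus S$. Let $\gamma<\mu$ be the least ordinal such that $\eta\rest\gamma\neq\zeta\rest\gamma$ for all $\zeta\in S$. We claim that
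\begin{equation}\label{eq:tree}
L_{S\cup\{\eta\}}=L_S\oplus\bigoplus_{\gamma\leq\alpha<\mu}\im e_{\eta\alpha}.
\end{equation}
The elements of $L_S$ vanish at $\eta\rest\alpha$ for all $\alpha\geq\gamma$. On the other hand, if $\alpha_0$ is the least index with $x_{\alpha_0}\neq0$ in a finite sum $\sum_{\alpha\geq\gamma}e_{\eta\alpha}(x_\alpha)$, then this sum has the entry $x_{\alpha_0}$ at $\eta\rest\alpha_0$. So the sum in \eqref{eq:tree} is direct. If $S=\varnothing$, then $\gamma=0$ and the claim follows. Otherwise $\gamma=\delta+1$, where $\eta\rest\delta=\zeta\rest\delta$ for some $\zeta\in S$. For $\alpha<\gamma$, we then have $d_{\eta\alpha\gamma}(x)=d_{\zeta\alpha\gamma}(x)\in L_S$, so $e_{\eta\alpha}(x)$ belongs to the right-hand side of \eqref{eq:tree}. This proves the claim.

Since $\im e_{\eta\alpha}\cong C_\alpha$, it follows by induction that the modules $L_S$ with $S$ finite present $L$ as a split union over $N$.
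\end{proof}

The next proof combines the two lemmas with a counting argument of the kind used in \cite{Sa2} to show that flat Mittag-Leffler modules need not be precovering.

\begin{proposition}\label{p:proj}
Let $(\A,\preceq)$ be an AEC of modules such that $\B=\Smd\A$ is a projectivity class. Then $\B$ is closed under direct limits.
\end{proposition}

\begin{proof}
By \cite[Corollary 1.7]{AR}, it suffices to treat the direct limit $C$ of a system $(C_\alpha\mid\alpha<\mu)$ in $\B$ indexed by an infinite regular cardinal. Let $f\colon X\to Y$ be a homomorphism with respect to which all modules in $\B$ are projective. We have to factor a given $h\colon C\to Y$ through $f$.

Apply Lemma \ref{l:tree} with $\lambda\geq|X|$. Since $\B$ is closed under direct sums, $N\in\B$, and hence $L\in\B$ by Lemma \ref{l:padding}. For $I\subseteq\Lambda$, let $h_I\colon C^{(\Lambda)}\to Y$ be equal to $h$ on the copies of $C$ indexed by $I$, and to zero on the others. Choose $k_I\colon L\to X$ such that $fk_I=h_Ig$.

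We have $|\Hom_R(D,X)|\leq2^\lambda<2^{|\Lambda|}$. So there are distinct $I,J\subseteq\Lambda$ such that $k_I$ and $k_J$ agree on $D$, and we may assume that there is an $\eta\in I\setminus J$. Then $k_I-k_J=kg$ for some $k\colon C^{(\Lambda)}\to X$. Since $g$ is surjective, $fk=h_I-h_J$. The restriction of $k$ to the $\eta$-th copy of $C$ is the required factorization.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:precover}
Let $(\A,\preceq)$ be any AEC of modules and $\B=\Smd\A$. The following conditions are equivalent:
\begin{enumerate}
\item $\A$ is precovering;
\item $\B$ is a projectivity class;
\item $\B$ is closed under direct sums and direct limits;
\item $\B$ is covering.
\end{enumerate}
If they hold, then $\B=\varinjlim\A$. If, in addition, $\B$ is closed under extensions, then $\B$ is deconstructible.
\end{theorem}

\begin{proof}
(i)$\implies$(ii). The modules in $\B$ are projective with respect to all $\A$-precovers. Conversely, if $M$ has this property, then an $\A$-precover of $M$ is a split epimorphism, so $M\in\B$.

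(ii)$\implies$(iii) follows from Proposition \ref{p:proj}.

(iii)$\implies$(iv). Let $\nu$ be the L\"owenheim--Skolem number. We claim that
\begin{equation}\label{eq:dense}
\text{each subset $X$ of $B\in\B$ with $|X|\leq\nu$ lies in a submodule $F\in\B^{\leq\nu}$ of $B$.}
\end{equation}
Write $B=eA$ for an idempotent endomorphism $e$ of some $A\in\A$. Choose $A_n\preceq A$ of cardinality $\leq\nu$ with $X\subseteq A_0$ and $A_n+eA_n\subseteq A_{n+1}$. Then $A'=\bigcup_{n<\omega}A_n$ is $e$-invariant, and $A'\in\A$ by (A1) and (A2). So we can take $F=eA'$. By \eqref{eq:dense}, each module in $\B$ is a directed union of modules from $\B^{\leq\nu}$, and Theorem \ref{t:approx}(ii) applies.

(iv)$\implies$(i). The composition of a $\B$-cover $B\to M$ with a split epimorphism $A\to B$, where $A\in\A$, is an $\A$-precover of $M$.

Condition (iii) gives $\varinjlim\A\subseteq\B$, and the reverse inclusion always holds.

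For the last assertion (cf.\ \cite[Corollary 3.4]{PPT}), note that $\B$ is closed under extensions and direct limits, so $\B=\Filt(\B)$. It suffices to find, in each non-zero $B\in\B$, a non-zero submodule $B_0$ of cardinality $\leq2^\nu$ such that $B_0,B/B_0\in\B$. Indeed, as $\B$ is closed under direct limits, this step can be iterated transfinitely to give a $\B^{\leq 2^\nu}$-filtration of $B$.

Let $\mathcal G$ be the set of all submodules of $B$ which belong to $\B^{\leq\nu}$. The members of $\mathcal G$ containing a fixed submodule $G$ fall into at most $2^\nu$ classes under isomorphisms that fix $G$ pointwise. By a closing-off process of length $\nu^+$, we find a non-zero submodule $B_0$ of cardinality $\leq2^\nu$ which contains a member of each of these classes, for every submodule $G\subseteq B_0$ with $|G|\leq\nu$. By \eqref{eq:dense}, $B_0$ is a directed union of members of $\mathcal G$, so $B_0\in\B$. Moreover, each $F\in\mathcal G$ admits a homomorphism $\varphi_F\colon F\to B_0$ which fixes $F\cap B_0$ pointwise.

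Write $\overline F=(F+B_0)/B_0$. Given $F_0\in\mathcal G$, choose $F_{n+1}\in\mathcal G$ containing $F_n+\varphi_{F_n}(F_n)$ for each $n<\omega$. The inclusion $\overline{F_n}\subseteq\overline{F_{n+1}}$ factors through $F_{n+1}$ by means of the map $x+B_0\mapsto x-\varphi_{F_n}(x)$, $x\in F_n$. Hence $\bigcup_n\overline{F_n}$ is the direct limit of a sequence $F_1\to F_2\to\cdots$, and it belongs to $\B^{\leq\nu}$. Each subset of $B/B_0$ of cardinality $\leq\nu$ lies in a submodule of this form. So $B/B_0$ is a directed union of modules from $\B$, whence $B/B_0\in\B$.
\end{proof}

\begin{corollary}\label{c:summands}
Let $\A$ be a class of modules closed under direct summands.
\begin{enumerate}
\item If $\A$ is precovering and fits in an AEC, then $\A$ is closed under direct limits.
\item If $\A$ is deconstructible, then $\A$ fits in an AEC if and only if it is closed under direct limits.
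\item Assume that $\A$ is precovering and closed under extensions, or that $\A={}^\perp\mathcal C$ for a class $\mathcal C$. Then $\A$ fits in an AEC if and only if it is deconstructible and closed under direct limits.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\A$ is $\kappa^+$-deconstructible and closed under direct limits, then $(\A,\subseteq)$ is an AEC with L\"owenheim--Skolem number $\leq\kappa$ by Lemma \ref{l:Hill}, as noted in \cite{MT}. The rest follows from Theorems \ref{t:precover} and \ref{t:approx}(i).
\end{proof}

\begin{remark}
Unlike \cite[Theorem 3.3]{ST}, our argument uses the axiom (A3). This is unavoidable once $\preceq$ is arbitrary: as observed in \cite{ST}, equality satisfies (A1) and (A2) on any class. The existence of precovers cannot be dropped from Corollary \ref{c:summands}(i) either. Over a ring which is not right perfect, the flat Mittag-Leffler modules with pure embeddings form an AEC which is closed under direct summands and transfinite extensions, but not under direct limits \cite[Example 3.5]{ST}.
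\end{remark}

\begin{example}
The projective modules fit in an AEC if and only if $R$ is right perfect. The pure-projective modules form a precovering class closed under direct summands, and every module is a direct limit of such modules. So they fit in an AEC if and only if $R$ is right pure semisimple.

The class ${}^\perp\mathbb Z$ of all Whitehead groups contains $\mathbb Z$, but not $\mathbb Q$. Thus ZFC proves that it fits in no AEC, although ZFC does not decide which groups belong to it.
\end{example}

\section{A characterization for arbitrary deconstructible classes of modules}\label{s:general}

In this section, we drop the assumption of closure under direct summands. Our aim is the following result.

\begin{theorem}\label{t:main}
Let $R$ be a ring, $\kappa\geq|R|+\aleph_0$, and $\A$ a $\kappa^+$-deconstructible class of modules. The following conditions are equivalent:
\begin{enumerate}
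\item $\A$ fits in an AEC;
\item for each $M\in\varinjlim\A$, there is a non-empty set $I$ such that $M^{(I)}\in\A$;
\item $M^{(\kappa)}\in\A$ for each $M\in\varinjlim\A$;
\item $\A$ fits in an AEC with L\"owenheim--Skolem number $\leq(2^\kappa)^+$.
\end{enumerate}
\end{theorem}

The auxiliary results below all serve the implication (iii)$\implies$(iv). We will attach to each module $A$ a class $\cT(A)$ of modules which occur in $A$ with large multiplicity, and allow a strong extension of $A$ to add only a module from $\cT(A)$.

\emph{Up to and including Lemma \ref{l:absorb}, we assume that $\A$ is $\kappa^+$-deconstructible and satisfies condition {\rm(iii)}.} Put $\theta=2^\kappa$, and call a module \emph{small} if it has cardinality $\leq\theta$. Let
\[
\B=\{M\mid M^{(\kappa)}\in\A\}.
\]
Then $\B\subseteq\Smd\A\subseteq\varinjlim\A\subseteq\B$, so these classes coincide. The functor $M\mapsto M^{(\kappa)}$ is exact and commutes with direct limits. Hence $\B=\Filt(\B)$. Also, if $M\in\varinjlim\B$, then $M^{(\kappa)}\in\varinjlim\A=\B$, and so $M\in\B$. In view of Lemma \ref{l:Kaplansky}, the class $\B$ is $\kappa^+$-deconstructible and closed under direct summands and direct limits. Notice that every $\A$-Hill family is a $\B$-Hill family.

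We write $A\adm B$ if $A$ is a submodule of $B$ such that $A,B/A\in\B$. This is a partial order on $\B$. An epimorphism is \emph{admissible} if its kernel and its codomain lie in $\B$. Admissible epimorphisms are closed under compositions and direct sums.

\begin{lemma}\label{l:exact}
\begin{enumerate}
\item If $A\subseteq B\subseteq C$, $A\adm C$ and $B\in\B$, then $A\adm B$.
\item If $M$ is the union of a directed system $(M_i\mid i\in I)$ of submodules from $\B$, then the summation map $\bigoplus_{i\in I}M_i\to M$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maps $b\mapsto(b+A,b)$ and $(b+A,c)\mapsto c-b+A$ form an exact sequence $0\to B\to B/A\oplus C\to C/A\to0$. Its middle term lies in $\B$, and hence so does $B/A$.

(ii) Let $J$ be a finite subset of $I$ with a greatest element $j$. The kernel of $\bigoplus_{i\in J}M_i\to M$ is isomorphic to $\bigoplus_{i\in J\setminus\{j\}}M_i\in\B$. The kernel of the whole summation map is the directed union of these kernels. So it lies in $\B$, as does $M$.
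\end{proof}

We call a class $\cT\subseteq\B$ \emph{hereditary} if it is closed under direct sums, and $A\adm B\in\cT$ implies $A,B/A\in\cT$. By Lemma \ref{l:exact}(ii), a hereditary class is closed under directed unions. For $M\in\B$, let $\sigma[M]$ consist of the modules isomorphic to some $Y/X$ with $X\adm Y\adm M^{(I)}$. This is a relative version of Wisbauer's category $\sigma[M]$ from \cite{W}. The class $\sigma[M]$ is hereditary, because $Y'/X\adm Y/X$ implies $X\adm Y'\adm Y$. So it is the least hereditary class containing $M$. By Lemma \ref{l:exact}(i),
\begin{equation}\label{eq:sigma}
\text{if $M'\adm M$ and $M'\subseteq X\adm Y\adm M$, then $Y/X\in\sigma[M/M']$.}
\end{equation}

\begin{definition}\label{d:order}
Let $\cT$ be a hereditary class. We write $A\adm_{\cT}B$ if $A\adm B$ and there is a homomorphism $u\colon P\to B$ with $P\in\cT$ such that the induced map $P\to B/A$ is an admissible epimorphism. Notice that then $B/A\in\cT$.

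For $M\in\B$, define the hereditary class
\[
\cT(M)=\bigcap\{\sigma[M/M']\mid M'\adm M,\ M'\text{ small}\}.
\]
Finally, for $A,B\in\B$, let $A\preceq B$ mean that $A\adm_{\cT(A)}B$.
\end{definition}

\begin{lemma}\label{l:relative}
Let $\cT$ be a hereditary class.
\begin{enumerate}
\item If $A\adm B\adm C$, then $A\adm_{\cT}C$ if and only if $A\adm_{\cT}B$ and $B\adm_{\cT}C$.
\item If $B$ is the union of a chain of submodules $B_i$ with $A\adm_{\cT}B_i$, then $A\adm_{\cT}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\colon P\to B$ and $v\colon Q\to C$ witness $A\adm_{\cT}B$ and $B\adm_{\cT}C$. The map $(u,v)\colon P\oplus Q\to C$ induces a morphism from the exact sequence $0\to P\to P\oplus Q\to Q\to0$ to $0\to B/A\to C/A\to C/B\to0$. Its outer components are admissible epimorphisms. By the Snake Lemma, so is the middle one.

Conversely, let $u\colon P\to C$ witness $A\adm_{\cT}C$. Put $K=u^{-1}(A)$ and $P'=u^{-1}(B)$. Then $K\in\B$, $P'/K\cong B/A$ and $P/P'\cong C/B$. Hence $K\adm P'\adm P$, and $P'\in\cT$. Thus $u\rest P'$ witnesses $A\adm_{\cT}B$, and $u$ witnesses $B\adm_{\cT}C$.

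(ii) Let $u_i\colon P_i\to B_i$ be witnesses. Their sum $\bigoplus_iP_i\to B$ induces the composition $\bigoplus_iP_i\to\bigoplus_iB_i/A\to B/A$, which is admissible by Lemma \ref{l:exact}(ii).
\end{proof}

The next lemma describes $\cT(M)$ in terms of an arbitrary Hill family of $M$.

\begin{lemma}\label{l:core}
Let $\F$ be a $\B$-Hill family of a module $M\in\B$. There are small modules $M_0\in\F$ and $U\in\B$ such that:
\begin{enumerate}
\item $U^{(J)}\cong U$ whenever $0<|J|\leq\theta$;
\item for each small $H\in\F$ containing $M_0$, there is a small $H'\in\F$ containing $H$ such that $H'/H\cong U$;
\item $\cT(M)=\sigma[U]$;
\item $M_0\adm_{\cT(M)}M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\in\F^{\leq\kappa}$. Call two members of $\F^{\leq\kappa}$ containing $G$ equivalent if there is an isomorphism between them which fixes $G$ pointwise. The equivalence classes will be called \emph{types over $G$}; there are at most $\theta$ of them. A type $\tau$ over $G$ is \emph{bounded} if there is a small $H_{G,\tau}\in\F$ containing $G$ such that $F\cap H_{G,\tau}\neq G$ for all $F\in\tau$. Fix such a module for each bounded type.

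A small module has at most $\theta^\kappa=\theta$ submodules of cardinality $\leq\kappa$. So by taking the union of a suitable chain of length $\kappa^+$ in $\F$, we obtain a small $M_0\in\F$ with the following property. For each $G\in\F^{\leq\kappa}$ with $G\subseteq M_0$ and each type $\tau$ over $G$, the module $M_0$ contains a member of $\tau$, and it contains $H_{G,\tau}$ if $\tau$ is bounded.

Let $F\in\F^{\leq\kappa}$, put $G=F\cap M_0$, and let $\tau$ be the type of $F$ over $G$. If $\tau$ were bounded, we would have $G\subseteq F\cap H_{G,\tau}\subseteq F\cap M_0=G$, which is impossible. So we obtain two facts:
\begin{itemize}
\item[(a)] there is a homomorphism $\varphi_F\colon F\to M_0$ which fixes $F\cap M_0$ pointwise;
\item[(b)] for each small $H\in\F$ containing $M_0$, there is $F'\in\F^{\leq\kappa}$ such that $F'\cap H\subseteq M_0$ and $F'/(F'\cap H)\cong F/(F\cap M_0)$.
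\end{itemize}
Let $(S_\xi\mid\xi<\theta)$ list the modules $F/(F\cap M_0)$, $F\in\F^{\leq\kappa}$, up to isomorphism, each of them $\theta$ times. Then $U=\bigoplus_{\xi<\theta}S_\xi$ is a small module in $\B$ satisfying (i).

(ii) By (b), we can successively choose $F_\xi\in\F^{\leq\kappa}$ for $\xi<\theta$ so that, with $H_\xi=H+\sum_{\zeta<\xi}F_\zeta$, we have $F_\xi\cap H_\xi\subseteq M_0$ and $F_\xi/(F_\xi\cap H_\xi)\cong S_\xi$. Then $(F_\xi+H)\cap H_\xi=H$ and $(F_\xi+H)/H\cong S_\xi$. So $H'=H+\sum_{\xi<\theta}F_\xi$ satisfies $H'/H\cong U$.

(iii) Let $M'\adm M$ be small. Apply (ii) to a small $H\in\F$ containing $M'+M_0$. By \eqref{eq:sigma}, $U\in\sigma[M/M']$. Hence $\sigma[U]\subseteq\cT(M)$. On the other hand, $M/M_0$ is the directed union of the modules $(F+M_0)/M_0$ for $F\in\F^{\leq\kappa}$, and these are isomorphic to direct summands of $U$. So $\cT(M)\subseteq\sigma[M/M_0]\subseteq\sigma[U]$.

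(iv) By (iii), the module $P=\bigoplus_{F\in\F^{\leq\kappa}}F/(F\cap M_0)$ lies in $\cT(M)$. Using (a), define $u\colon P\to M$ on the summand indexed by $F$ by $x+(F\cap M_0)\mapsto x-\varphi_F(x)$. The induced map $P\to M/M_0$ is the summation map of the directed union above. It is admissible by Lemma \ref{l:exact}(ii).
\end{proof}

\begin{lemma}\label{l:monotone}
If $A\adm B$, then $\cT(A)\subseteq\cT(B)$. If $A\preceq B$, then $\cT(A)=\cT(B)$.
\end{lemma}

\begin{proof}
Let $B'\adm B$ be small. Take a $\B$-Hill family of $B$ containing $A$, and a small member $H\supseteq B'$ of this family. Then $A\cap H\adm A$ and $H\adm A+H\adm B$. By \eqref{eq:sigma}, the module $A/(A\cap H)\cong(A+H)/H$ lies in $\sigma[B/B']$. Thus $\cT(A)\subseteq\sigma[B/B']$, which proves the first claim.

Assume that $A\preceq B$. By Lemma \ref{l:core}(iv), there is a small $A_0\adm_{\cT(A)}A$. Lemma \ref{l:relative}(i) gives $A_0\adm_{\cT(A)}B$, so $B/A_0\in\cT(A)$. Therefore $\cT(B)\subseteq\sigma[B/A_0]\subseteq\cT(A)$.
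\end{proof}

\begin{proposition}\label{p:AEC}
The pair $(\B,\preceq)$ is an AEC. Moreover, if $\F$ is a $\B$-Hill family of $M\in\B$ and $X\subseteq M$, then there is $A\in\F$ such that $X\subseteq A\preceq M$ and $|A|\leq|X|+\theta^+$.
\end{proposition}

\begin{proof}
The relation $\preceq$ is clearly reflexive, antisymmetric and invariant under isomorphisms. It is transitive by Lemmas \ref{l:monotone} and \ref{l:relative}(i). If $A\preceq C$, $B\preceq C$ and $A\subseteq B$, then $A\adm B\adm C$ by Lemma \ref{l:exact}(i), and so $A\preceq B$ by Lemma \ref{l:relative}(i). This proves (A2).

For (A1), let $A$ be the union of a $\preceq$-increasing chain $(A_i\mid i<\delta)$. By Lemma \ref{l:relative}(ii), $A\in\B$ and $A_i\preceq A$ for all $i<\delta$. Assume that $A_i\preceq C$ for all $i<\delta$. Then $C/A=\varinjlim C/A_i\in\B$, so $A_0\adm A\adm C$. Lemma \ref{l:relative}(i) gives $A\adm_{\cT(A_0)}C$. Since $\cT(A_0)=\cT(A)$ by Lemma \ref{l:monotone}, we get $A\preceq C$.

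It remains to prove the second assertion, which implies (A3). Take $M_0$ and $U$ from Lemma \ref{l:core}. By part (ii) of that lemma, $M_0$ is the first term of a continuous chain $(M_\alpha\mid\alpha<\theta^+)$ of small members of $\F$ with $M_{\alpha+1}/M_\alpha\cong U$. Let $M^*\in\F$ be its union. Each small $M'\adm M^*$ is contained in some $M_\alpha$, so $U\in\sigma[M^*/M']$ by \eqref{eq:sigma}. Hence $\cT(M)=\sigma[U]\subseteq\cT(M^*)$.

Choose $A\in\F$ containing $X\cup M^*$ with $|A|\leq|X|+\theta^+$. By Lemma \ref{l:monotone}, $\cT(M^*)\subseteq\cT(A)\subseteq\cT(M)$, so $\cT(A)=\cT(M)$. As $M_0\adm A\adm M$ and $M_0\adm_{\cT(M)}M$, Lemma \ref{l:relative}(i) yields $A\preceq M$.
\end{proof}

To pass from $\B$ to $\A$, we first show that each module in $\B$ belongs to $\A$ modulo a small submodule. The first step of the proof is the shortening of filtrations due to Enochs \cite{E} and \v S\v tov\'\i\v cek \cite{St}.

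\begin{lemma}\label{l:short}
For each $C\in\B$, there is a small $C'\adm C$ such that $C/C'\in\A$.
\end{lemma}

\begin{proof}
Let $\F$ be a $\B$-Hill family of $C$. We define a continuous chain $(C_\alpha\mid\alpha\leq\kappa^+)$ in $\F$, starting with $C_0=0$. Given $C_\alpha$, choose a maximal family $(F_i\mid i\in I_\alpha)$ in $\F^{\leq\kappa}$ such that the submodules $S_i=(F_i+C_\alpha)/C_\alpha$ of $C/C_\alpha$ are non-zero and independent. Put $C_{\alpha+1}=C_\alpha+\sum_{i\in I_\alpha}F_i$. Then $C_{\alpha+1}/C_\alpha=\bigoplus_{i\in I_\alpha}S_i$, where $S_i\in\B^{\leq\kappa}$.

If $F\in\F^{\leq\kappa}$ and $F\nsubseteq C_\alpha$, then $(F+C_\alpha)\cap C_{\alpha+1}\neq C_\alpha$ by maximality, so $F\cap C_\alpha\subsetneq F\cap C_{\alpha+1}$. As $|F|\leq\kappa$, this cannot happen for all $\alpha<\kappa^+$. Hence $C_{\kappa^+}=C$.

Let $I$ be the disjoint union of the sets $I_\alpha$. Call $i,j\in I$ equivalent if they lie in the same $I_\alpha$ and $S_i\cong S_j$. There are at most $\theta$ equivalence classes. Let $J_0$ be the union of those of cardinality $\leq\theta$. Given $J_n$, form $J_{n+1}$ by adding, for all $\alpha<\kappa^+$ and all $x\in C_{\alpha+1}\cap\sum_{j\in J_n}F_j$, the finite support of $x+C_\alpha$ in $\bigoplus_{i\in I_\alpha}S_i$. Then $J=\bigcup_{n<\omega}J_n$ has cardinality $\leq\theta$, so $C'=\sum_{j\in J}F_j$ is a small member of $\F$.

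By construction, the image of $C'\cap C_{\alpha+1}$ in $C_{\alpha+1}/C_\alpha$ equals $\bigoplus_{i\in I_\alpha\cap J}S_i$. Therefore $C/C'$ has a filtration with the consecutive factors
\[
Q_\alpha=(C_{\alpha+1}+C')/(C_\alpha+C')\cong\bigoplus_{i\in I_\alpha\setminus J}S_i.
\]
Each isomorphism type that occurs in the last sum occurs there more than $\theta$ times. So $Q_\alpha\cong Q_\alpha^{(\kappa)}$. Since $Q_\alpha\in\B$, this gives $Q_\alpha\in\A$, and thus $C/C'\in\A$.
\end{proof}

\begin{lemma}\label{l:absorb}
If $A\in\A$, $B\in\B$ and $A\preceq B$, then $B\in\A$.
\end{lemma}

\begin{proof}
We only use the fact that $C=B/A\in\cT(A)$. Let $C'\adm C$ be as in Lemma \ref{l:short}; then $C'\in\cT(A)$. As $\A$ is closed under extensions, it suffices to prove that the preimage of $C'$ in $B$ lies in $\A$. So we may assume that $C$ is small.

Fix an $\A$-Hill family $\F$ of $A$, and let $A_0\in\F$ and $U$ be the modules provided by Lemma \ref{l:core}. We claim that $U\oplus C\in\A$.

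Since $C\in\sigma[U]$, we have $C\cong Y/X$ for some $X\adm Y\adm U^{(I)}$ with $I\neq\varnothing$. Take a $\B$-Hill family of $U^{(I)}$ containing $X$ and $Y$. By (H4), it has a member $U^{(J)}$ with $0<|J|\leq\theta$ which meets every coset of $X$ in $Y$. Intersecting $X$ and $Y$ with $U^{(J)}\cong U$, we may thus assume that $X\adm Y\adm U$. Now the chain
\[
0\subseteq X^{(\kappa)}\subseteq Y^{(\kappa)}\oplus C\subseteq U^{(\kappa)}\oplus C
\]
has the consecutive factors $X^{(\kappa)}$, $C^{(\kappa)}\oplus C\cong C^{(\kappa)}$ and $(U/Y)^{(\kappa)}$. They all lie in $\A$, because $X$, $C$ and $U/Y$ lie in $\B$. As $U^{(\kappa)}\cong U$, the claim follows.

Choose a small submodule $E$ of $B$ with $B=A+E$, and a small $H\in\F$ containing $A_0+(A\cap E)$. By Lemma \ref{l:core}(ii), there is $H'\in\F$ containing $H$ with $H'/H\cong U$. The modular law gives $A\cap(H+E)=H$ and $A\cap(H'+E)=H'$. Consequently,
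\[
(H'+E)/H=H'/H\oplus(H+E)/H\cong U\oplus C\quad\text{and}\quad B/(H'+E)\cong A/H'.
\]
Since $\F$ is an $\A$-Hill family, $H$ and $A/H'$ belong to $\A$. So $0\subseteq H\subseteq H'+E\subseteq B$ is an $\A$-filtration of $B$.
\end{proof}

We are ready to prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{t:main}]
(i)$\implies$(ii). By Theorems \ref{t:approx}(i) and \ref{t:precover}, the class $\Smd\A$ is closed under direct sums and equals $\varinjlim\A$. Let $M\in\varinjlim\A$, and let $W$ be given by Lemma \ref{l:padding} for $N=M$. Put $\nu=\kappa+|M|+|W|$. The finite subsums show that $M^{(\nu^+)}$ is a split union over $M$, so $M^{(\nu^+)}\oplus W\in\A$. By (H4), an $\A$-Hill family of this module has a member $M^{(J)}\oplus W$ with $|J|\leq\nu$. The quotient by this member is isomorphic to $M^{(\nu^+)}$, and it lies in $\A$ by (H2).

(ii)$\implies$(iii). Let $M\in\varinjlim\A$, and let $M^{(I)}\in\A$ with $I\neq\varnothing$. If $|M|\leq\kappa$, then (H4) and (H2) give $M^{(J)}\in\A$ for some $J$ with $0<|J|\leq\kappa$, whence $M^{(\kappa)}\in\A$. In general, $M\in\Smd\A$, so by Lemma \ref{l:Kaplansky}, $M$ has a filtration $(M_\alpha)$ with consecutive factors in $(\varinjlim\A)^{\leq\kappa}$. By the first case, $(M_\alpha^{(\kappa)})$ is an $\A$-filtration of $M^{(\kappa)}$.

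(iii)$\implies$(iv). Restrict the order $\preceq$ from Definition \ref{d:order} to $\A$. By Proposition \ref{p:AEC}, the union of a $\preceq$-increasing chain in $\A$ is a $\preceq$-extension of its first term, so it lies in $\A$ by Lemma \ref{l:absorb}. The rest of (A1), as well as (A2), is inherited from $(\B,\preceq)$. Finally, the second assertion of Proposition \ref{p:AEC}, applied to an $\A$-Hill family, gives (A3) with $\nu=(2^\kappa)^+$.

(iv)$\implies$(i) is trivial.
\end{proof}

\begin{remark}
The exponent $\kappa$ in condition (iii) cannot be lowered. Over a finite field, the vector spaces of dimension $0$ or $\geq\kappa$ form a $\kappa^+$-deconstructible class which is an AEC under inclusion, and the one-dimensional space is a direct summand of its non-zero members. We make no claim that the bound $(2^\kappa)^+$ in (iv) is optimal. For classes closed under direct summands it can be replaced by $\kappa$, by the proof of Corollary \ref{c:summands}.
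\end{remark}

The basic example of a deconstructible class which need not be closed under direct summands is that of the free modules.

\begin{corollary}\label{c:free}
Let $R\neq0$. The class of all free modules fits in an AEC if and only if $R$ is right perfect and $R/J(R)$ is simple, where $J(R)$ is the Jacobson radical.
\end{corollary}

\begin{proof}
Let $\kappa=|R|+\aleph_0$. The direct limits of free modules are the flat modules. So by Theorem \ref{t:main}, we have to decide when $M^{(\kappa)}$ is free for every flat module $M$. This forces all flat modules to be projective, that is, $R$ to be right perfect. Over a right perfect ring, each projective module is a direct sum of projective covers of simple modules, with uniquely determined multiplicities, and each of these covers occurs in $R$ a finite non-zero number of times, see \cite[\S\S27--28]{AF}. Hence $M^{(\kappa)}$ is free for all projective $M$ if and only if there is just one simple module up to isomorphism.
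\end{proof}

Our last example shows that Theorem \ref{t:main} would fail if we only admitted orders that refine direct summands, such as inclusion or purity.

\begin{example}\label{e:prufer}
Let $R=\mathbb Z$, let $p_0,p_1,\dots$ be the primes, and let $E_n$ be the Pr\"ufer $p_n$-group. Put $A_n=E_0\oplus\dots\oplus E_n$ and
\[
\A=\Filt\bigl(\{E_n^{(\omega)},A_n\mid n<\omega\}\bigr).
\]
Divisible subgroups split off, so $\A$ consists of the direct sums of copies of the groups $E_n^{(\omega)}$ and $A_n$. Each $M\in\varinjlim\A$ is a divisible torsion group, whence $M^{(\omega)}\in\A$. By Theorem \ref{t:main}, $\A$ fits in an AEC.

However, $A_0\subseteq A_1\subseteq\cdots$ is a chain of split inclusions in $\A$ whose union $\bigoplus_{n<\omega}E_n$ is not in $\A$. Indeed, each $E_n$ has multiplicity one in this group. So a decomposition witnessing its membership in $\A$ could involve no $E_n^{(\omega)}$ and, on account of $E_0$, at most one $A_n$. Thus $\A$ fits in no AEC whose order refines direct summands.
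\end{example}

\begin{remark}
Example \ref{e:prufer} also confirms the point made in \cite[Example 3.4]{ST} that a deconstructible AEC need not be closed under direct summands. The particular class proposed there, taken up to isomorphism, need not be an AEC. When built from all vector spaces over a field $k$, it is the class of free modules over $k\times k$, which is excluded by Corollary \ref{c:free}. For the order given there, (A1) fails for the chain of pairs $(k^{(\omega)},k^{(\omega+\alpha)})$, $\alpha<\omega_1$.
\end{remark}

\end{document}
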